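\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf A sharp bound on the size and lifetime of a new phase\\[4pt] formed near a black hole horizon}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We prove an upper bound on the four-volume that a hot phase of matter can occupy in a layer outside a Kerr horizon. The bound holds for every spin, requires only energy-momentum conservation and two energy conditions, and has a sharp constant. For two particles falling into a nonextremal black hole it decreases as the inverse square of the collision energy. In an example with protons and $a=0.998M$, an electroweak drop that lives for a light-crossing time is therefore smaller than $17\,(M/10M_\odot)^{1/10}$ Compton lengths at every collision energy. For extended bodies we construct exact test-fluid solutions in which the size and lifetime exceed the Compton values by an arbitrary factor. In spherical symmetry the bound is also proved with full back reaction.

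\section{Introduction}

According to the standard cosmological model, the cooling Universe passed through the electroweak transition at a temperature of order 100\,GeV, and through the quark-hadron transition at about 200\,MeV. The second temperature is reached in heavy-ion accelerators. The first is far beyond them.

Can it be reached near a black hole? The center-of-mass energy $E_{\rm c.m.}$ of two test particles is unbounded near an extremal Kerr horizon~\cite{BSW}. If multiple scattering is allowed, the same is true near a nonextremal one~\cite{GP11}. Grib and Pavlov pointed out that such collisions can cause phase transitions~\cite{GP22}. In~\cite{GP24} they found that the drop of the new phase has the Compton size and lifetime, and that its influence on the metric is negligible. They also concluded that a long-lived macroscopic electroweak phase cannot be obtained.

These estimates assume a collision energy of order $g_{\rm eff}$ times the transition temperature, where $g_{\rm eff}$ is the number of degrees of freedom. Without that assumption the radius found in~\cite{GP24} grows as $E_{\rm c.m.}^{1/3}$, without limit. The lifetime is obtained there from a black-body cooling model in which the horizon plays no part.

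Related work has treated the time that elapses before the collision~\cite{GPP}, the redshift of the products~\cite{McW}, and the limits that self-gravity places on $E_{\rm c.m.}$~\cite{KNT,Hod}. Electroweak restoration by shocks from exploding primordial black holes was studied in flat space in~\cite{VTKK}. We know of no earlier bound on the product of volume and lifetime that is uniform in the collision energy.

Here we derive such a bound, with no model of the cooling. The kinematics is given in Section~2, and the bound is proved and applied in Section~3. Section~4 contains exact solutions which show that it is sharp and that the density criterion of~\cite{GP24} for a macroscopic phase does not hold. Self-gravity is considered in Section~5.

\section{High-energy collisions in coordinates regular on the horizon}

We put $G=c=1$ and use the signature $(+,-,-,-)$. For a Kerr black hole with $0\le a\le M$ let
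\begin{gather}
b=\sqrt{M^2-a^2},\qquad r_H=M+b,\qquad x=r-r_H,\nonumber\\
\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2=x(x+2b).
\end{gather}
Note that $x+2b\le r$. In the ingoing Kerr coordinates $(v,r,\theta,\varphi)$, a momentum with $p_v=E$, $p_\varphi=-L$ and $p_r=-w$ has the square
\begin{equation}\label{p2}
p^2=\frac{wB-p_\theta^2-q^2}{\rho^2},
\end{equation}
where
\begin{equation}
B=2P-\Delta w,\qquad P=(r^2+a^2)E-aL,\qquad q=aE\sin\theta-\frac{L}{\sin\theta}.
\end{equation}
Define vectors $n,\ell,e_1,e_2$ by
\begin{equation}
p\cdot n=w,\qquad p\cdot\ell=\frac{B}{2\rho^2},\qquad p\cdot e_1=\frac{p_\theta}{\rho},\qquad p\cdot e_2=\frac q\rho .
\end{equation}
Then $n=-\partial_r$ and $\ell$ are the future-directed principal null vectors, $n\cdot\ell=1$, and $e_1,e_2$ are orthonormal vectors transverse to them.

Hamilton's equations for $p^2/2$ give
\begin{gather}
\rho^2\dot r=\tfrac12(\Delta w-B),\qquad \rho^2\dot v=(r^2+a^2)w-aq\sin\theta,\label{H1}\\
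\rho^2\dot w=\frac{r}{\rho^2}\left(p_\theta^2+q^2+\Delta w^2-2aqw\sin\theta\right)-(r-M)w^2.\label{H2}
\end{gather}
In the last equation we used $\rho^2E=P-aq\sin\theta$.

Let two particles of masses $m_1,m_2$ collide at $x>0$, both with $\dot r\le0$. Write $w,B,P$ for the sums over the particles, and put
\begin{equation}
\mu=m_{\perp1}+m_{\perp2},\qquad m_{\perp j}^2=m_j^2+\frac{p_{\theta j}^2+q_j^2}{\rho^2}.
\end{equation}
Since $\dot r\le0$, we have $\Delta w_j^2\le w_jB_j=\rho^2m_{\perp j}^2$. Applying also (\ref{p2}) to the total momentum, we obtain
\begin{equation}\label{kin}
\Delta w^2\le\rho^2\mu^2,\qquad E_{\rm c.m.}^2\le\frac{wB}{\rho^2}\le\frac{2wP}{\rho^2}.
\end{equation}
The quantity that will control the new phase is $J_c=2xw$. By (\ref{kin}),
\begin{equation}\label{Jc}
J_c\le2\rho\mu,\qquad
J_c=\frac{2\Delta w}{x+2b}\le\frac{4\mu^2P}{(x+2b)\,E_{\rm c.m.}^2}.
\end{equation}
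The inequalities (\ref{kin}) also give $\sqrt\Delta\le2\mu P/(\rho E_{\rm c.m.}^2)$. For bounded $\mu$ and $P$, a large collision energy therefore forces $x$ to be small.

As an example take $a=M$ and two equatorial particles with equal masses $m$, equal energies $E\ge m$, and $L_1=2ME$, $L_2=0$. From $\rho^4\dot r^2=P^2-\Delta wB$ for each particle,
\begin{equation}\label{rad}
\rho^4\dot r_1^2=x^2r\left[(E^2-m^2)r+2ME^2\right],\qquad
\rho^4\dot r_2^2\ge2MrE^2(r^2+M^2).
\end{equation}
Both particles thus come from infinity. As $x\to0$, $w_2$ stays bounded and $xw_1\to M(2E-\sqrt{3E^2-m^2})$, so that $E_{\rm c.m.}\to\infty$. For $E=m$,
\begin{equation}\label{BSWlim}
E_{\rm c.m.}^2\simeq4(2-\sqrt2)\,\frac{m^2M}{x},\qquad J_c\to2(2-\sqrt2)\,mM .
\end{equation}
The first relation is the known effect of~\cite{BSW}. The second shows that $J_c$ does not share its divergence.

\section{Size and lifetime of the new phase at arbitrary collision energy}

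Consider test matter with a symmetric tensor $T^{ik}$, conserved in the sense of distributions, so that shocks and point particles are allowed. We assume the dominant energy condition and a nonnegative trace:
\begin{equation}\label{EC}
T(k,k')\ge0\ \ \text{for future causal }k,k',\qquad T^i_{\ i}\ge0 .
\end{equation}
These conditions hold for dust, for a kinetic gas out of equilibrium, for the electromagnetic field, for a perfect fluid with $0\le p\le\varepsilon/3$, and for their sums. Put
\begin{gather}
\Theta=2T(n,\ell),\qquad T_\perp=T(e_1,e_1)+T(e_2,e_2),\nonumber\\
T_{nn}=T(n,n),\qquad T_{n2}=T(n,e_2).
\end{gather}
The trace equals $\Theta-T_\perp$. The vector $\ell+ye_2+y^2n/2$ is future null for every real $y$, so its product with $n$ under $T$ is a nonnegative quadratic in $y$. Hence
\begin{equation}\label{alg}
\Theta\ge0,\qquad T_{nn}\ge0,\qquad T_\perp\le\Theta,\qquad T_{n2}^2\le\Theta\,T_{nn}.
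\end{equation}

By the new phase we mean the set where the matter is a perfect fluid with $\varepsilon\ge\varepsilon_c$, the energy density of the transition. If $u_\perp$ is the transverse part of the four-velocity, then in this set
\begin{equation}\label{hot}
\Theta=(\varepsilon+p)(1+|u_\perp|^2)-2p\ge\varepsilon-p\ge\tfrac23\varepsilon_c ,
\end{equation}
however fast the fluid moves. Outside this set no equilibrium is assumed.

Let $\tilde t=v-x$. Let $W$ be a compact region with piecewise smooth boundary, contained in
\begin{equation}
0\le x\le\delta,\qquad 0\le\tilde t\le t_1,\qquad\text{where }t_1\ge4\delta .
\end{equation}
Denote by $J$ the flux into $W$ of the current
\begin{equation}
j^i=2x\,T^{ik}n_k ,
\end{equation}
counted only where it is directed inward. This current is future causal and vanishes on the horizon. So neither the horizon nor a spacelike future boundary contributes to $J$. A particle entering $W$ contributes $2xw$.

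\medskip
{\em We shall prove that the four-volume $V_4$ of the new phase in $W$ satisfies
\begin{equation}\label{main}
\frac23\,\varepsilon_cV_4\le\int_W\Theta\,dV_4\le\frac{J}{1-\eta},\qquad
\eta=\min\left\{\frac{4\sqrt{\delta t_1}}{M},\ 7\sqrt{\frac\delta b}\right\},
\end{equation}
whenever $\eta<1$. For $b=0$ only the first entry of the minimum is used.}
\medskip

The proof uses the vector field method. The closest tool is the red-shift field of Dafermos and Rodnianski~\cite{DR}, which is also transverse to the horizon. Our field vanishes on the horizon. This gives the sharp constant and allows $a=M$.

Take $Y=h\,x\,n$ with $h=\exp(-\beta v-\lambda x)$ and constants $\beta\ge0$, $\lambda$. Along any geodesic, the derivative of $Y\cdot p=hxw$ equals $p^ip^k\nabla_iY_k$. This is an identity between quadratic forms in $p$, so we may replace $p^ip^k$ by $T^{ik}$. The replacement is
\begin{equation}
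wB\to\rho^2\Theta,\qquad p_\theta^2+q^2\to\rho^2T_\perp,\qquad w^2\to T_{nn},\qquad wq\to\rho T_{n2}.
\end{equation}
Using (\ref{H1}), (\ref{H2}) and $\Delta/2-x(r-M)=-x^2/2$, we find
\begin{equation}\label{id}
-\frac{\nabla_i(hj^i)}{h}=(1-\lambda x)\Theta-\frac{2xr}{\rho^2}T_\perp+\frac{2x}{\rho^2}\left(\alpha T_{nn}+\chi T_{n2}\right),
\end{equation}
where
\begin{equation}
\alpha=\beta(r^2+a^2)+\frac{\lambda\Delta}{2}+\frac x2-\frac{r\Delta}{\rho^2},\qquad
\chi=a\rho\sin\theta\left(\frac{2r}{\rho^2}-\beta\right).
\end{equation}
Since $r\Delta/\rho^2\le\Delta/r\le x$,
\begin{equation}\label{al}
\alpha\ge\beta(r^2+a^2)+\frac{\lambda\Delta}{2}-\frac x2 .
\end{equation}
Suppose that $\alpha>0$ and $\beta\le2/r$. Then $\chi^2\le4a^2\rho^2/r^2\le4\rho^2$, and (\ref{alg}) gives
\[
\alpha T_{nn}+\chi T_{n2}\ge-\frac{\chi^2\Theta}{4\alpha}\ge-\frac{\rho^2\Theta}{\alpha}.
\]
With $r/\rho^2\le1/M$ we obtain
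\begin{equation}\label{pt}
-\nabla_i(hj^i)\ge h\,\Theta\left(1-\lambda x-\frac{2x}{M}-\frac{2x}{\alpha}\right).
\end{equation}
We make two choices of the weight.

1) Let $\xi=\sqrt{\delta t_1}/M<1/4$, $\beta=\xi/t_1$ and $\lambda=-\beta$. Then $h=e^{-\beta\tilde t}$ lies between $1-\xi$ and $1$. Moreover $\beta M\le1/2$ and $\delta=\xi\beta M^2$, so $r<4M$ and $\beta\le2/r$. Since
\[
r^2+a^2-\tfrac12\Delta=\tfrac12(r^2+a^2)+Mr\ge2M^2,
\]
inequality (\ref{al}) gives $\alpha\ge\frac32\beta M^2$. Hence $2x/\alpha\le4\xi/3$, and also $2x/M\le\xi$. The right side of (\ref{pt}) is at least $(1-\xi)(1-7\xi/3)\Theta\ge(1-4\xi)\Theta$.

2) Let $\xi=\sqrt{\delta/b}<1/7$, $\beta=0$ and $\lambda=2/(b\xi)$. Then $\lambda x\le2\xi$, and $h$ lies between $1-2\xi$ and $1$. From $\Delta\ge2bx$ we get $\alpha\ge3x/(2\xi)$. Again $2x/\alpha\le4\xi/3$, and $2x/M\le2\xi^2\le\xi$. The right side of (\ref{pt}) is at least $(1-2\xi)(1-13\xi/3)\Theta\ge(1-7\xi)\Theta$.

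In both cases $h\le1$, so by Gauss's theorem the integral of the left side of (\ref{pt}) over $W$ is at most $J$. Together with (\ref{hot}) this proves (\ref{main}).

For $a<M$ the bound is uniform in $t_1$. For $a=M$ it cannot be, because dust can stay forever on circular orbits arbitrarily close to $r=M$.

The meaning of the result is seen by dropping the terms proportional to $x$ in (\ref{id}). For a particle without transverse momentum, $2xw$ then decreases at the rate $m$ per unit proper time. It is the mass times the proper time left before the horizon, and it is additive in collisions. A product that is heavier by some factor has correspondingly less time outside the black hole.

Let us apply (\ref{main}) to an isolated collision of the two particles of Section~2 at $x=x_c$. The functions $\tilde t$ and $t=v-\int(r^2+a^2)\,dr/\Delta$ both have timelike gradients for $x>0$. Shift them to vanish at the collision, and take
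\[
W=\{x\ge0,\ \ t\ge0,\ \ 0\le\tilde t\le t_1\}.
\]
This region contains the whole exterior causal future of the collision up to the time $t_1$. Matter enters it only at the collision point, so $J=J_c$. (One may move the past boundary slightly back and pass to the limit.) For $x\ge x_c$,
\begin{equation}
t_1\ge\tilde t-t=\int_{r_c}^r\frac{2Mr}{\Delta}\,dr\ge2M\ln\frac{x}{x_c}.
\end{equation}
We may therefore take $\delta=x_ce^{t_1/2M}$, and $\eta\to0$ as $x_c\to0$ for any fixed $t_1$. From (\ref{Jc}) and (\ref{main}),
\begin{equation}\label{two}
V_4\le\frac{3}{(1-\eta)\,\varepsilon_c}\,\min\left\{\rho\mu,\ \frac{\mu^2P}{b\,E_{\rm c.m.}^2}\right\}.
\end{equation}
{\em Thus, for bounded $\mu$ and $P$, the four-volume stays bounded as $E_{\rm c.m.}\to\infty$. For a nonextremal black hole it tends to zero.}

To compare with~\cite{GP24}, consider a drop outside the horizon, within the interval $\tilde t\le t_1$. Suppose that it keeps a radius of at least $R$ for a time of at least $R$ in the center-of-mass frame. As in~\cite{GP24}, we neglect curvature in counting its volume and energy:
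\begin{equation}\label{drop}
V_4\ge\frac{4\pi}{3}R^4,\qquad E_{\rm c.m.}\ge\frac{4\pi}{3}R^3\varepsilon_c .
\end{equation}
The large boost to this frame is along the principal null directions, so it does not amplify the Kerr curvature. Eliminating $E_{\rm c.m.}$ between (\ref{two}) and (\ref{drop}), we get for $a<M$
\begin{equation}\label{R10}
R\le\left(\frac{3}{4\pi\varepsilon_c}\right)^{3/10}\left(\frac{3\mu^2P}{(1-\eta)\,b}\right)^{1/10}.
\end{equation}

Take the electroweak values of~\cite{GP24}, a temperature of 100\,GeV and $g_{\rm eff}=106.75$. Then $\varepsilon_c=7.3\cdot10^{46}$\,J/m$^3$ and the Compton length is $l_C=2.0\cdot10^{-18}$\,m. Let $a=0.998M$, the astrophysical limit of~\cite{Thorne}. Consider equatorial protons with $E=m$, one with nearly critical angular momentum ($P_1\approx0$) and one with $L=0$. Then $\mu=2.83\,m$ and $P/b=33.6\,mM$, and (\ref{R10}) becomes
\begin{equation}\label{num}
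R<17\,l_C\left(\frac{M}{10M_\odot}\right)^{1/10}.
\end{equation}
By (\ref{drop}), a larger drop would need $E_{\rm c.m.}>10^7$\,GeV for $M\ge10M_\odot$. At such energies $\eta$ is negligible for $t_1$ of order $M$. So (\ref{num}) holds at every collision energy. Even for $M=10^9M_\odot$ it allows only about 110 Compton lengths.

For the extremal collision (\ref{BSWlim}) we obtain instead
\begin{equation}
\limsup_{E_{\rm c.m.}\to\infty}V_4\le3(2-\sqrt2)\,\frac{mM}{\varepsilon_c}.
\end{equation}
For protons and $M=10^9M_\odot$ this means $R\le6\cdot10^{-12}$\,m. In this case the energy cutoff that Hod~\cite{Hod} derives from the hoop conjecture gives a smaller radius, about $4\cdot10^{-14}$\,m, but it does not bound the lifetime.

\section{New phase in a macroscopic volume}

It was argued in~\cite{GP24} that the new phase can fill a macroscopic volume only if the colliding bodies already have a density comparable to $\varepsilon_c$. This argument leaves out compression by shocks. The planar two-shock flow is classical~\cite{Taub,Landau}. We construct an exact counterpart in the Kerr metric by choosing the hot flow and the shock fronts first and then solving for the incoming matter.

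Choose an event $O$, an orthonormal frame at $O$, and the associated normal coordinates $(\tau,y_1,y_2,z)$. Fix
\begin{equation}
\frac1{\sqrt3}<V<1,\qquad\gamma=\frac1{\sqrt{1-V^2}},\qquad s=\frac1{3V}.
\end{equation}
On $\tau=0$ prescribe a fluid with $p=\varepsilon/3$, $\varepsilon=\varepsilon_0$ and four-velocity normal to this surface. The surface is noncharacteristic and the metric is analytic. By the Cauchy--Kovalevskaya theorem there is a solution $T^{ik}$ of the Euler equations near $O$. We keep it only in the wedge where both functions
\[
\psi_\pm=s\tau\mp(z-d)
\]
are positive. Here $d\ge0$ is a small constant.

On each face $\psi_\pm=0$ form the vector $\Pi^i=T^{ik}\partial_k\psi_\pm$. At $O$ its components are $\varepsilon_0s\,(1,0,0,\mp V)$, so it is future timelike near $O$. Define a four-velocity and a dust density on the face by
\begin{equation}
U=\frac{\Pi}{|\Pi|},\qquad\varepsilon_d=\frac{|\Pi|}{U^k\partial_k\psi_\pm}.
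\end{equation}
Then $\varepsilon_dU^iU^k\partial_k\psi_\pm=\Pi^i$, which is exactly the jump condition. At $O$ the speeds of the dust are $\mp V$, and
\begin{equation}\label{jump}
\varepsilon_0=\gamma^2(1+3V^2)\,\varepsilon_d=(4\gamma^2-3)\,\varepsilon_d .
\end{equation}

Continue $U$ into the past along geodesics, and $\varepsilon_d$ by the continuity equation. Since $U$ is transverse to the faces, this gives two smooth dust streams near $O$. Before the contact at $\tau=0$, $z=d$ they are separated by vacuum. Their leading fronts consist of flow lines and carry no flux. We have thus obtained an exact local solution of $\nabla_iT^{ik}=0$ that obeys (\ref{EC}). Because $s<1/\sqrt3$, each shock is subsonic relative to the hot fluid and supersonic relative to the dust, as a physical shock must be.

We first use this solution to test (\ref{main}). Put $O$ on the horizon, for any spin, with $\partial_\tau=(\ell+n)/\sqrt2$ and $\partial_z=(\ell-n)/\sqrt2$. On the horizon the gradient of $x$ is $-\ell$. Hence, to first order in the coordinates,
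\begin{equation}
x=\frac{z-\tau}{\sqrt2},\qquad j^i=(z-\tau)\,\varepsilon_0\left(1,0,0,\tfrac13\right).
\end{equation}
Let $W$ be the part of the wedge with $x\ge0$ and $|y_1|,|y_2|\le d$, and let $\varepsilon_c$ be the minimum of $\varepsilon$ on $W$. As $d\to0$ we have $\varepsilon_c\to\varepsilon_0$ and $\eta\to0$.

To leading order the faces meet the horizon at $\tau=d/(1\mp s)$, and there is no flux through the sides. On the faces $j^k\partial_k\psi_\pm=(z-\tau)\,\varepsilon_0(s\mp\frac13)\ge0$. Integration gives
\begin{equation}
V_4\simeq\frac{4s\,d^4}{1-s^2},\qquad
J\simeq2\varepsilon_0d^4\left(\frac{s-\frac13}{1-s}+\frac{s+\frac13}{1+s}\right)=\frac23\,\varepsilon_0\,\frac{4s\,d^4}{1-s^2},
\end{equation}
with relative errors $O(d/M)$. {\em Thus $\frac23\varepsilon_cV_4/J\to1$, and the constant in (\ref{main}) cannot be improved for any spin.}

Now let $a=M$, and let $\varepsilon_d>0$ and $\varepsilon_c$ be arbitrary. Take the two particles of (\ref{rad}) with $E>m$. Choose their collision point $O$ so close to the horizon that $\gamma=E_{\rm c.m.}/2m$ satisfies $\gamma>2$ and $(4\gamma^2-3)\varepsilon_d>\varepsilon_c$. Apply the construction in their center-of-mass frame, with $d=0$ and the $z$ axis along their motion.

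The dust velocities at $O$ are those of the two particles. The conditions that $E>m$ and that there be no turning point between $O$ and infinity survive small changes of the constants of motion. So all dust world lines in a small neighborhood of $O$ come from infinity. In a neighborhood lying outside the horizon, $\varepsilon>\varepsilon_c$ throughout the wedge, by (\ref{jump}) and continuity.

The wedge therefore contains a ball of the new phase of some radius $CM$ for a time $CM$. The number $C>0$ does not depend on $M$, because the equations are invariant under a rescaling of all lengths at fixed densities.

{\em Thus, in test-fluid hydrodynamics, matter of arbitrarily low density falling from infinity produces the new phase with a size and lifetime proportional to the black hole mass.} Both exceed the Compton values by any given factor if $M$ is large enough. The solution describes the central part of the collision, not the later break-up of the bodies.

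The flat-space limit shows which bodies are needed. Take two coaxial rods of radius $5R$ and proper length $6\gamma R$. For $\tau\le4R$, no signal from their rims comes within the distance $R$ of the axis. Their rear ends have not yet reached the shocks, since $V+s\le4/3$. Since $s>1/3$, the central ball of radius $R$ is hot for $3R\le\tau\le4R$. For large $\gamma$ each rod has the mass
\begin{equation}\label{rod}
m=150\pi\gamma\,\varepsilon_dR^3\approx120\,\frac{\varepsilon_0R^3}{\gamma}.
\end{equation}

\section{The influence of the new phase on the space-time metric}

So far the matter did not gravitate. In spherical symmetry this restriction can be removed completely. Write a solution of Einstein's equations as
\begin{equation}
ds^2=f(v,x)\,dv^2-2\,dv\,dx-r^2(v,x)\,d\Omega^2 .
\end{equation}
Now $x$ is the affine distance along ingoing rays from the true event horizon, so that $f(v,0)=0$. The horizon radius is $r_H(v)=r(v,0)$. We take $f$ and $r$ to be $C^1$ with piecewise continuous second derivatives. The vectors $n=-\partial_x$ and $\ell=\partial_v+\frac12f\partial_x$ define $\Theta$, $j$ and $J$ as before.

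Let $W$ lie in a layer $0\le x\le\delta(v)$, $0\le v\le v_1$, free of trapped and antitrapped spheres. That is, $\partial_xr\ge0$ and $2\mathcal M\le r$, where $\mathcal M$ is the Misner--Sharp mass. In addition to (\ref{EC}) assume $T_\perp\ge-\Theta$, which is true whenever the tangential pressure is nonnegative.

Einstein's equations contain the relations
\begin{equation}\label{Ein}
\partial_x^2r=-4\pi r\,T_{nn},\qquad
\partial_x^2f=8\pi(\Theta+T_\perp)-\frac{4\mathcal M}{r^3}.
\end{equation}
By the first, $r$ is concave in $x$, so $0\le x\,\partial_xr\le r-r_H$. By the second, $\partial_x^2f\ge-2/r_H^2$. Therefore
\begin{equation}\label{fx}
x\,\partial_xf-f=\int_0^xx'\,\partial_x^2f\,dx'\ge-\frac{x^2}{r_H^2}.
\end{equation}
The matter terms in (\ref{Ein}) have the favorable sign in both steps.

For geodesics put $w=p\cdot n$, $B=2p\cdot\ell$, and let $p_\perp$ be the tangential momentum. Hamilton's equations read
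\[
\dot v=w,\qquad\dot x=\tfrac12(fw-B),\qquad\dot w=-\tfrac12w^2\partial_xf+p_\perp^2\,\frac{\partial_xr}{r}.
\]
The argument that led to (\ref{id}), with $h=e^{-\Phi(v)}$, now gives
\begin{equation}
-\frac{\nabla_i(hj^i)}{h}=\Theta-\frac{2x\,\partial_xr}{r}\,T_\perp+\left(x\,\partial_xf-f+2x\Phi'\right)T_{nn}.
\end{equation}
Choose $\Phi(0)=0$ and $\Phi'=\delta/(2r_H^2)$. By (\ref{fx}) the last term is nonnegative. Let $\zeta$ be the maximum of $(r-r_H)/r$ on $W$. For $\zeta<1/2$, integration over $W$ yields
\begin{equation}\label{grav}
\frac23\,\varepsilon_cV_4\le\frac{J}{1-2\zeta}\,\exp\int_0^{v_1}\frac{\delta(v)\,dv}{2r_H^2(v)} .
\end{equation}
{\em Thus the bound survives with the same leading constant, however large the density of the matter and the growth of the horizon.}

For the rods of Section~4 we have no such theorem, and what follows is only an order-of-magnitude estimate. Two conditions are needed for them to behave as test bodies.

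First, the drop must be far from collapse: $2\gamma m\ll R$. With (\ref{rod}) and $\varepsilon_0\approx\varepsilon_c$ this gives $R\ll3$\,mm.

Second, absorbing the rods moves an extremal horizon outward by about $2\sqrt{mM}$~\cite{Hod}. This must be small compared with $x_c\approx(2-\sqrt2)M/\gamma^2$, which follows from (\ref{BSWlim}). The condition is
\begin{equation}
10^3\,\varepsilon_c\,\gamma^3R^3\ll M .
\end{equation}
At the nuclear density $3\cdot10^{17}$\,kg/m$^3$, equation (\ref{jump}) requires $\gamma\approx8\cdot10^5$. For $M=10^9M_\odot$ the condition then becomes $R\ll10^{-4}$\,m. A drop with $R=10^{-5}$\,m, or $5\cdot10^{12}\,l_C$, meets both conditions. At ordinary densities the same estimate allows only subatomic sizes.

We do not claim that suitable thin dense bodies exist in nature. The conclusion of~\cite{GP24} that whole neutron stars would collapse is not affected.

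\section{Conclusion}

The four-volume of a new phase near a Kerr horizon is bounded by the inflow $J$, according to (\ref{main}). The bound does not depend on how the matter thermalizes or cools, and exact solutions approach equality for every spin. In spherical symmetry it holds with full self-gravity. Whether it does so without symmetry remains open.

For two infalling particles, raising the collision energy does not raise $J$ beyond a fixed value, and near a nonextremal horizon it drives $J$ to zero. The Compton estimate of~\cite{GP24} therefore extends to all collision energies for such black holes, up to a factor that grows only as $M^{1/10}$. For extended bodies the Compton scale is not a limit, since shock compression allows a long-lived electroweak phase to form from matter far below the transition density.

\end{document}
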